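# Optimal Auctions and Posted Prices in Large Multi-Item Markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the sale of finitely many distinct items to $n$ buyers whose valuations are drawn independently from a fixed distribution, as $n$ grows. Valuations may have arbitrary complementarities and arbitrary correlation across bundles. Under the multivariate Fréchet condition with tail parameter $\alpha>1$, we prove that every Bayesian incentive compatible mechanism without subsidies earns a $1-1/\alpha$ share of the welfare it creates, up to lower-order terms. It follows that the VCG auction is asymptotically revenue optimal. We then determine the power of posted prices for XOS buyers. Static item prices obtain $1-1/e$, and time-dependent item prices obtain $e^{-1/e}\approx0.692$, of both the optimal welfare and the optimal revenue. We give the tight guarantee for every $\alpha$, and the time-dependent one is optimal among all online mechanisms. For subadditive buyers, static item prices obtain $1/4$. Finally, the competition complexity of dynamic pricing for XOS buyers is $e$, and VCG needs only $o(n)$ extra buyers to beat the optimal mechanism. One extra buyer suffices in a Pareto model of income and taste.

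## 1 Introduction

Myerson's description of the optimal single-item auction [26] has no known counterpart for general multi-item markets. When values are correlated across items, no menu of bounded size guarantees a positive fraction of the optimal revenue, even with one buyer and two items [4, 20]. For this reason, revenue guarantees for simple mechanisms usually assume independent items.

Large markets offer another route: fix the distribution, and let the number of buyers grow. For one item, Kennedy and Kertz [22] showed that under the extreme value condition the optimal online policy obtains $0.776$ of the expected maximum. Correa, Livanos, Pizarro and Verdugo [11] showed that a fixed price obtains $0.712$, and that the competition complexity of dynamic pricing is constant. They pass from welfare to revenue through virtual values, which confines the argument to buyers described by one number.

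In this work we develop the large-market theory for combinatorial auctions. We first solve the revenue maximization problem asymptotically, for arbitrary valuations. We then use the solution to measure how much posted prices lose and how much competition makes up for the loss.

### 1.1 Our Results and Contribution

Our main assumption is multivariate regular variation with parameter $\alpha>1$, the standard vector version of the Fréchet condition. Throughout, $\gamma=1/\alpha$. The number $m$ of items is fixed as $n\to\infty$. The constants in our guarantees do not depend on $m$, although the speed of convergence may.

**Optimal Revenue.** Our main result is a revenue equivalence theorem for multidimensional types. Every Bayesian incentive compatible mechanism without subsidies satisfies
$$\text{revenue}=(1-\gamma)\cdot\text{welfare}+o(\text{optimal welfare}),$$
with an error that is uniform over mechanisms. Subsidies cannot raise the seller's share. Hence the VCG auction, which uses no information about the distribution, is asymptotically optimal. Lotteries, reserve prices, entry fees and bundling have no first-order benefit. We assume no independence between items, no density and no Myerson regularity.

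**Posted Price Guarantees.** For XOS buyers we find the exact guarantees of static item prices and of online mechanisms:
$$\rho_s(\gamma)=\max_{\lambda>0}\lambda^{-\gamma}(1-e^{-\lambda})\ge 1-\frac1e,\qquad\qquad \rho_d(\gamma)=(1-\gamma)^{1-\gamma}\ge e^{-1/e}.\tag{1}$$
Both hold for welfare and for revenue. The second is attained by item prices that depend only on the number of buyers still to come. For subadditive buyers, static item prices obtain $1/4$. We do not claim that this last constant is tight.

**Competition Complexity.** VCG with $(1+o(1))n$ buyers earns as much as the optimal mechanism with $n$. If a valuation is a Pareto income times an arbitrary bounded taste, then $n+1$ buyers suffice for large $n$. For XOS buyers, dynamic item prices need a factor $(1-\gamma)^{1-1/\gamma}<e$ more buyers to match the optimum, and this is tight. The bound $e$ on the competition complexity of [11] also holds for every unbounded XOS distribution with finite mean, without any extreme value condition.

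| | One item, Fréchet | XOS, i.i.d. worst case | XOS, Fréchet (this paper) |
|---|---|---|---|
| Static item prices | $0.712$ [11] | at least $1/2$ [19] | $1-1/e$, tight |
| Best online policy | $0.776$ [22] | $1-1/e$, tight [16, 17] | $e^{-1/e}$, tight |
| Competition complexity | $1.781$ [11] | unbounded [5] | $e$, tight |

*Table 1: Guarantees against the optimal welfare, in the worst case over $\alpha$. The last column also holds against the optimal revenue.*

### 1.2 Related Work

With bounded values, competition removes the buyers' rents, and efficient auctions are asymptotically optimal for that reason; see Monderer and Tennenholtz [25] and Jackson and Kremer [21]. Near-optimality of simple mechanisms is also known for independent items with a monotone hazard rate [3, 7, 8]. With heavy tails the rents do not vanish, so welfare is no longer an adequate upper bound on revenue. Multi-item versions of the Bulow–Klemperer theorem [6] are known for independent regular items [2, 12, 15]. Kong and Murthy [23] treat identical units under the extreme value condition.

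For XOS buyers, Feldman, Gravin and Lucier [19] obtain $1/2$ of the welfare with static prices. Ehsani et al. [16] obtain $1-1/e$ in random order with decreasing prices. Esfandiari and Hajiaghayi [17] show that no online algorithm does better, even for i.i.d. buyers. For subadditive buyers, constant ratios are known for general online algorithms [9, 24], while Dütting, Kesselheim and Lucier [14] lose a factor $O(\log\log m)$ with static item prices. Recent work, reported in [30], improves this to $O(\log\log\log m)$ and rules out a constant for general independent buyers.

Several of our ingredients come from earlier work.

- Integrating the envelope condition along rays is due to Armstrong [1].
- Dividing a buyer's surplus among items through a supporting additive function follows [19].
- Defining item prices as a fixed point of these surpluses follows Correa et al. [10].
- Our subadditive bound combines an inequality of [14] with Theorem 1 and regular variation.
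- Our hard instances use the common-partition valuations of [17], which go back to [13, 18]. We rescale them by a Pareto variable and give an analysis that allows arbitrarily many buyers.

## 2 Preliminaries

A *valuation* is a monotone function $v:2^{[m]}\to\mathbb R_+$ with $v(\emptyset)=0$. The valuations form a closed cone $\mathcal V$. We use the supremum norm, so $\|v\|=v([m])$. For $p\in\mathbb R_+^m$ we write $p(S)=\sum_{j\in S}p_j$. A valuation is *subadditive* if $v(S\cup T)\le v(S)+v(T)$ for all $S,T$. It is *XOS* if for every $T$ there is $w\in\mathbb R^m_+$ with $w(T)=v(T)$ and $w(S)\le v(S)$ for all $S$.

There are $n$ buyers with independent valuations drawn from a distribution $D$ with $0<\mathbf E\|v\|<\infty$. A *mechanism* $M$ may be randomized, and is always required to be Bayesian incentive compatible and interim individually rational. It is *without subsidies* if its interim payments are non-negative. Its expected welfare and revenue are $\mathrm{Wel}(M)$ and $\mathrm{Rev}(M)$. We use four benchmarks:

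- $W_n$ is the expected maximum welfare.
- $\mathrm{OPT}_n$ is the supremum of the revenue of all mechanisms.
- $\mathrm{VCG}_n$ is the expected revenue of the VCG auction.
- $V_n$ is the best expected welfare of an *online* policy, which fixes each buyer's bundle before seeing later buyers.

Under *item prices*, buyers arrive in order and each buys a utility-maximizing set of unsold items, with ties broken arbitrarily. The prices are *static* if all buyers face the same vector. They are *dynamic* if the vector depends on the number of buyers still to come. Both are online mechanisms without subsidies.

A Pareto variable $R$ with parameter $\alpha$ has $\mathbf P(R>r)=r^{-\alpha}$ for $r\ge1$.

**Definition 1.** The distribution $D$ has *extreme type Fréchet with parameter $\alpha$* if, as $r\to\infty$, the law of $v/r$ given $\|v\|>r$ converges weakly to the law of $Y=R\Theta$. Here $R$ is Pareto with parameter $\alpha$, and $\Theta$ is an independent random valuation of norm one.

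This is multivariate regular variation [28, Chapter 6]. For $m=1$ it is the Fréchet condition of [11]. The law of $\Theta$ is unrestricted, so every pattern of tail dependence is allowed. We always assume $\alpha>1$.

Let $\bar F(r)=\mathbf P(\|v\|>r)$ and $a_s=\inf\{r:\bar F(r)\le1/s\}$. We use the following standard facts [27], valid for fixed $c>0$ as $r,s\to\infty$:
$$\frac{\bar F(r/c)}{\bar F(r)}\to c^{\alpha},\qquad \frac{a_{cs}}{a_s}\to c^{\gamma},\qquad s\bar F(ca_s)\to c^{-\alpha},\qquad \frac{\mathbf E[\|v\|\mid \|v\|>r]}{r}\to\mathbf E R.\tag{2}$$
Weak convergence together with convergence of first moments implies convergence in the Wasserstein distance [29, Theorem 6.9]. Therefore, uniformly over all $1$-Lipschitz functions $f$ on $\mathcal V$,
$$\mathbf E[f(v)\mid\|v\|>r]=\mathbf Ef(rY)+o(r).\tag{3}$$
Giving all items to the best buyer shows that $W_n\ge(1-1/e)a_n$.

We say that $D$ has *light tails* if each $v(S)$ is bounded or has extreme type Gumbel. This includes the reversed Weibull family. We write $\mathbf E[X;A]$ for $\mathbf E[X\mathbf 1_A]$.

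## 3 Revenue and Welfare Guarantees in Large Markets

### 3.1 Revenue Guarantees

**Theorem 1.** *Let $D$ be a distribution over arbitrary valuations.*

*(a) Suppose that $D$ has extreme type Fréchet with parameter $\alpha$. There is a sequence $\varepsilon_n\to0$, depending only on $D$, such that every mechanism $M$ for $n$ buyers satisfies*
$$\mathrm{Rev}(M)\le(1-\gamma)\mathrm{Wel}(M)+\varepsilon_nW_n.$$
*If $M$ is without subsidies, then $|\mathrm{Rev}(M)-(1-\gamma)\mathrm{Wel}(M)|\le\varepsilon_nW_n$. In particular,*
$$\mathrm{OPT}_n\sim\mathrm{VCG}_n\sim(1-\gamma)W_n.$$

*(b) Suppose that $D$ has light tails. Then $\mathrm{OPT}_n\sim\mathrm{VCG}_n\sim W_n$. If the valuations are subadditive, static item prices earn revenue $(1-o(1))W_n$.*

The proof is in Appendix A. It computes in two ways the effect of multiplying a buyer's valuation by $c\approx1$. By incentive compatibility, her utility changes at a rate equal to her value for her allocation. By the tail condition, scaling valuations by $c$ acts like scaling the number of relevant buyers by $c^\alpha$. Hence welfare is $\alpha$ times the buyers' total utility.

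The theorem converts every welfare guarantee of a mechanism without subsidies into the same revenue guarantee. Its proof uses feasibility only through a bound on the number of winners. For instance, VCG remains asymptotically optimal with $k$ copies of each item, for any $k=o(n)$.

### 3.2 Posted Price Guarantees

A family of prices, one for each $n$, *guarantees $\rho$* if its welfare is at least $(\rho-o(1))W_n$ and its revenue is at least $(\rho-o(1))\mathrm{OPT}_n$. Recall $\rho_s$ and $\rho_d$ from (1).

**Theorem 2.** *Let $D$ have extreme type Fréchet with parameter $\alpha$.*

*(a) If the valuations are XOS, dynamic item prices guarantee $\rho_d(\gamma)\ge e^{-1/e}$.*

*(b) If the valuations are XOS, static item prices guarantee $\rho_s(\gamma)\ge1-1/e$.*

*(c) If the valuations are subadditive, static item prices guarantee $1/4$.*

**Theorem 3.** *For every $\alpha>1$ and $\varepsilon>0$ there is a distribution over XOS valuations, of extreme type Fréchet with parameter $\alpha$, such that the following holds for all large $n$.*

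*(a) $V_n\le(\rho_d(\gamma)+\varepsilon)W_n$, and every online mechanism has revenue at most $(\rho_d(\gamma)+\varepsilon)\mathrm{OPT}_n$.*

*(b) Every static item pricing has welfare at most $(\rho_s(\gamma)+\varepsilon)W_n$ and revenue at most $(\rho_s(\gamma)+\varepsilon)\mathrm{OPT}_n$.*

We prove Theorem 2 in Appendix B and Theorem 3 in Appendix C.

The function $\rho_d$ has minimum $e^{-1/e}$, at $\gamma=1-1/e$. Taking $\lambda=1$ gives $\rho_s\ge1-1/e$. Equality holds at $\gamma=1/(e-1)$, because the maximizer in (1) is the unique solution of $\lambda/(e^\lambda-1)=\gamma$.

The single-item guarantees in [11] and [22] are $\rho_s(\gamma)/\Gamma(2-\gamma)$ and $\rho_d(\gamma)/\Gamma(2-\gamma)$. Thus passing from one item to all XOS markets costs exactly the factor $\Gamma(2-\gamma)$, for static and for dynamic prices alike.

## 4 Competition Complexity Guarantees in Large Markets

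We first compare VCG with the optimal mechanism.

**Theorem 4.** *Let $D$ be a distribution over arbitrary valuations.*

*(a) If $D$ has extreme type Fréchet and $c>1$, then $\mathrm{VCG}_{\lfloor cn\rfloor}\ge\mathrm{OPT}_n$ for all large $n$.*

*(b) Suppose that $v=R\theta$, where $R$ is Pareto with parameter $\alpha>1$ and $\theta$ is an independent bounded random valuation. Then $\mathrm{OPT}_n-\mathrm{VCG}_n\le e^{-\Omega(n)}$, and $\mathrm{VCG}_{n+1}\ge\mathrm{OPT}_n$ for all large $n$.*

For online policies, we follow [11] and define the large-market competition complexity as
$$\mathcal C(D)=\liminf_{n\to\infty}\frac1n\inf\{N:V_N\ge W_n\}.$$

**Theorem 5.** *Let $D$ be a distribution over XOS valuations.*

*(a) Suppose that $D$ has extreme type Fréchet with parameter $\alpha$, and let $c>(1-\gamma)^{1-1/\gamma}$. For all large $n$, dynamic item prices with $\lfloor cn\rfloor$ buyers obtain welfare at least $W_n$ and revenue at least $\mathrm{OPT}_n$. The supremum of $\mathcal C(D)$ over such distributions equals $(1-\gamma)^{1-1/\gamma}$.*

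*(b) If $\|v\|$ is unbounded, then $\mathcal C(D)\le e$, and dynamic item prices achieve this bound. No smaller constant holds for all such $D$.*

Both theorems are proved in Appendix D.

## Appendix A. Revenue Guarantees: Proof of Theorem 1

Fix a mechanism. Let $x_i(v')$ be the distribution of buyer $i$'s bundle when she reports $v'$, and let $\pi_i(v')$ be her expected payment. Write $\langle v,x\rangle$ for the expectation of $v(S)$ when $S\sim x$. For every $v\in\mathcal V$, including valuations outside the type space, define
$$u_i(v)=\max\Big\{0,\ \sup_{v'}\big(\langle v,x_i(v')\rangle-\pi_i(v')\big)\Big\},$$
where $v'$ ranges over the type space.

On the type space, $u_i$ is the interim utility. On all of $\mathcal V$ it is non-negative, convex, $1$-Lipschitz and non-decreasing along rays. Let $z_i(v)=\langle v,x_i(v)\rangle$. Taking $v'=v$ in the definition of $u_i(cv)$ gives, for every type $v$,
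$$u_i(cv)\ge u_i(v)+(c-1)z_i(v)\qquad\text{for all }c>0.\tag{4}$$
Put $u=\sum_iu_i$ and $z=\sum_iz_i$. Then $\mathrm{Wel}=\mathbf Ez(v)$, and the buyers' total utility is $H=\mathbf Eu(v)=\mathrm{Wel}-\mathrm{Rev}$.

### A.1 Proof of Theorem 1(a): The Fréchet Family

**Lemma 1.** *Fix $c>0$. As $r\to\infty$, uniformly over $1$-Lipschitz functions $f:\mathcal V\to\mathbb R_+$,*
$$\mathbf E[f(cv);\|cv\|>r]=(c^\alpha+o(1))\,\mathbf E[f(v);\|v\|>r]+o(r\bar F(r)).$$

*Proof.* By (3), we have $\mathbf E[f(v);\|v\|>r]=\bar F(r)(\mathbf Ef(rY)+o(r))$. Now apply (3) at level $r/c$ to the $c$-Lipschitz function $v\mapsto f(cv)$. This gives
$$\mathbf E[f(cv);\|cv\|>r]=\bar F(r/c)\big(\mathbf Ef(rY)+o(r)\big).$$
The lemma follows from $\bar F(r/c)/\bar F(r)\to c^\alpha$. ∎

We prove the theorem in a form that allows any supply and any feasibility constraint.

**Proposition 1.** *Consider mechanisms for $n$ buyers that give a non-empty subset of $[m]$ to at most $K$ of them, and let $s=n/K$. As $s\to\infty$, uniformly over $n$, $K$ and the mechanism,*
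$$H\ge\gamma\,\mathrm{Wel}-o(Ka_s).$$
*For mechanisms without subsidies, also $H\le\gamma\,\mathrm{Wel}+o(Ka_s)$.*

*Proof.* The quantity $\mathbf E[z(v);\|v\|\le r]$ is the expected total value received by buyers of norm at most $r$. Since at most $K$ buyers win,
$$\mathbf E[z(v);\|v\|\le r]\le Kr\qquad\text{for all }r>0.\tag{5}$$
Together with $z(v)\le n\|v\|$ and (2), this gives
$$\mathrm{Wel}\le Ka_s+n\,\mathbf E[\|v\|;\|v\|>a_s]=O(Ka_s).$$

Fix $\varepsilon>0$ and set $r=\varepsilon a_s$. By (2), $nr\bar F(r)\sim\varepsilon^{1-\alpha}Ka_s$. The function $u$ is $n$-Lipschitz, so for fixed $c$ and $\varepsilon$, Lemma 1 yields
$$\mathbf E[u(cv);\|cv\|>r]=(c^\alpha+o(1))\,\mathbf E[u(v);\|v\|>r]+o(Ka_s).\tag{6}$$

First let $c>1$. Then $\|v\|>r$ implies $\|cv\|>r$. Using (5), (4), $u\ge0$ and (6), we get
$$\begin{aligned}(c-1)(\mathrm{Wel}-Kr)&\le\mathbf E[u(cv)-u(v);\|v\|>r]\\&\le\mathbf E[u(cv);\|cv\|>r]-\mathbf E[u(v);\|v\|>r]\\&\le(c^\alpha-1+o(1))H+o(Ka_s).\end{aligned}$$
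Since $\mathrm{Wel}=O(Ka_s)$, it follows that
$$H\ge\frac{c-1}{c^\alpha-1}\mathrm{Wel}-(\varepsilon+o(1))Ka_s.$$
Letting $s\to\infty$, then $\varepsilon\to0$, and then $c\downarrow1$ proves the first claim.

Now suppose that there are no subsidies, and let $c<1$. Then $u(cv)\le u(v)\le z(v)$ for every type $v$. In particular $H=O(Ka_s)$, and (5) gives $\mathbf E[u(cv);\|cv\|\le r]\le Kr/c$. By (4) and (6),
$$(1-c)\mathrm{Wel}\ge H-\mathbf Eu(cv)\ge(1-c^\alpha)H-(\varepsilon/c+o(1))Ka_s.$$
Divide by $1-c^\alpha$. Letting $s\to\infty$, then $\varepsilon\to0$, and then $c\uparrow1$ proves the second claim. ∎

*Proof of Theorem 1(a).* Apply Proposition 1 with $K=m$, noting that $ma_{n/m}=O(a_n)=O(W_n)$. This gives both inequalities. Every mechanism has welfare at most $W_n$. VCG has welfare $W_n$ and no subsidies. The last statement follows. ∎

With $k=o(n)$ copies of each item, take $K=mk$. Serving the $k$ buyers of largest norm gives welfare $\Omega(ka_{n/k})$, so the error term is again of lower order.

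### A.2 Proof of Theorem 1(b): Light Tails

Let $M_n^j(S)$ be the $j$-th largest of $v_1(S),\dots,v_n(S)$, and let $b_n(S)=\mathbf EM^1_n(S)$. For each fixed $j$,
$$\mathbf E|M_n^j(S)-b_n(S)|=o(b_n(S)).\tag{7}$$
This is immediate when $v(S)$ is bounded. In the unbounded Gumbel case, $M_n^j(S)/b_n(S)$ tends to $1$ in probability and its mean tends to $1$; see [27] and [11, Appendix A.3]. For non-negative variables, these two facts give (7).

Let $B_n$ be the maximum of $\sum_Sb_n(S)$ over families of disjoint non-empty bundles. Define
$$\Delta=\sum_{S\ne\emptyset}\big(|M^1_n(S)-b_n(S)|+|M^{m+1}_n(S)-b_n(S)|\big).$$
By (7), $\mathbf E\Delta=o(B_n)$.

The maximum welfare is at most $B_n+\Delta$. After any one buyer is deleted, it is still at least $B_n-\Delta$. Indeed, the at most $m$ bundles of the best family can go to distinct remaining buyers, each among the top $m+1$ for her bundle.

A buyer's utility in VCG is her marginal contribution to the maximum welfare. It is therefore at most $2\Delta$, and it is zero for a loser. Hence $W_n\sim B_n$ and $\mathrm{VCG}_n\ge W_n-2m\mathbf E\Delta$. Since $\mathrm{OPT}_n\le W_n$, the first claim follows.

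For subadditive valuations, $W_n\le\sum_jb_n(\{j\})$. Price item $j$ at $(1-\varepsilon)b_n(\{j\})$. If $M_n^{m+1}(\{j\})$ exceeds this price, then $j$ is sold, since otherwise $m+1$ buyers would each buy something else. By (7), the revenue is at least $(1-\varepsilon-o(1))W_n$. Letting $\varepsilon\to0$ slowly completes the proof. ∎

## Appendix B. Posted Price Guarantees: Proof of Theorem 2

By Theorem 1(a), it suffices in each part to prove either the welfare guarantee or the revenue guarantee. For $p\in\mathbb R^m_+$, $A\subseteq[m]$ and $s>0$, define
$$h(p,A)=\mathbf E\max_{T\subseteq A}\big(v(T)-p(T)\big),\qquad U(p)=h(p,[m]),\qquad \Lambda(s)=\min_{p\ge0}\big(p([m])+sU(p)\big).$$
The minimum exists by continuity and coercivity. Writing each value in an optimal allocation as price plus utility gives, for every positive integer $s$ and every $p$,
$$W_s\le\Lambda(s)\le p([m])+sU(p).\tag{8}$$

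### B.1 Technical Preliminaries

**Lemma 2.** *If $D$ has extreme type Fréchet, then $W_n/a_n$ and $\Lambda(s)/a_s$ converge to finite positive limits. Hence $W_{\lfloor cn\rfloor}\sim c^\gamma W_n$ and $\Lambda(cs)\sim c^\gamma\Lambda(s)$ for every $c>0$.*

*Proof.* Fix $\varepsilon>0$ and let $r=\varepsilon a_n$. Discarding the buyers of norm at most $r$ lowers the maximum welfare by at most $mr$. The number of remaining buyers is binomial, with mean tending to $\varepsilon^{-\alpha}$.

The maximum welfare is $1$-Lipschitz in each valuation. So by (3), if $j$ buyers remain, replacing them one at a time by independent copies of $rY$ changes its expectation by $j\cdot o(r)$. Let $w_j\le j\mathbf ER$ be the expected maximum welfare for $j$ copies of $Y$. The truncated optimum divided by $a_n$ then converges to $\varepsilon\,\mathbf Ew_J<\infty$, where $J$ is Poisson with mean $\varepsilon^{-\alpha}$. Thus the upper and lower limits of $W_n/a_n$ are finite and differ by at most $m\varepsilon$, for every $\varepsilon$.

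For $\Lambda$, let $r=\varepsilon a_s$. Requiring all prices to be at least $r$ raises the minimum by at most $mr$. For such prices, $f_p(v)=\max_T(v(T)-p(T))$ is $1$-Lipschitz and vanishes when $\|v\|\le r$. Write $p=rp'$. By (3), uniformly in $p'\ge\mathbf 1$,
$$sU(p)=rs\bar F(r)\big(\mathbf Ef_{p'}(Y)+o(1)\big),\qquad\text{and}\qquad \mathbf Ef_{p'}(Y)\le\mathbf ER.$$
So the restricted minimum divided by $a_s$ converges to
$$\varepsilon\inf_{p'\ge\mathbf 1}\big(p'([m])+\varepsilon^{-\alpha}\mathbf Ef_{p'}(Y)\big).$$
As before, it follows that $\Lambda(s)/a_s$ converges.

Both limits are positive because $\Lambda(n)\ge W_n\ge(1-1/e)a_n$. The last statement follows from (2). ∎

Let $\mathcal S(p)$ be the set of ways to divide the expected surplus among the items:
$$\mathcal S(p)=\{y\in\mathbb R^m_+:\ y([m])=U(p),\ \ y(A)\le h(p,A)\text{ for all }A\subseteq[m]\}.$$

**Lemma 3.** *For XOS valuations, $\mathcal S(p)$ is non-empty, convex and compact, and $\mathcal S$ has a closed graph.*

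*Proof.* For a valuation $v$, let $T$ maximize $v(T)-p(T)$, and let $w$ be an additive function supporting $v$ at $T$. Then $w_j\ge p_j$ for $j\in T$, since otherwise dropping $j$ would increase the utility.

Put $y_j(v)=(w_j-p_j)\mathbf 1_{j\in T}$. These numbers sum to $v(T)-p(T)$, and their sum over $A$ is at most $v(A\cap T)-p(A\cap T)$. Choosing $T$ and $w$ measurably and taking expectations gives a point of $\mathcal S(p)$. The other properties hold because $h$ is continuous in $p$. ∎

### B.2 Proof of Theorem 2(a): Dynamic Prices

Define $p^0=0$ and $p^{t+1}=p^t+y^t$, where $y^t\in\mathcal S(p^t)$. A buyer who is followed by $t$ others is offered the prices $p^t$. Let $P_t=p^t([m])$.

**Lemma 4.** *For every distribution over XOS valuations, these prices obtain welfare at least $P_n$ from $n$ buyers. Moreover, for all integers $s\ge1$ and $t\ge0$,*
$$W_s\le P_t+s(P_{t+1}-P_t).\tag{9}$$

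*Proof.* We show by induction that the last $t$ buyers obtain expected welfare at least $p^t(A)$ from any available set $A$. This is trivial for $t=0$. With $t+1$ buyers left, the first buys a set $T\subseteq A$ maximizing $v(T)-p^t(T)$. The expected welfare is then at least
$$\mathbf E[v(T)+p^t(A\setminus T)]=p^t(A)+h(p^t,A)\ge p^{t+1}(A).$$
Inequality (9) is (8), because $U(p^t)=P_{t+1}-P_t$. ∎

*Proof of Theorem 2(a).* Let $\beta=\liminf_nP_n/W_n\in[0,1]$. Rewrite (9) as $W_s-P_{t+1}\le(1-1/s)(W_s-P_t)$. Iterating gives, for $t<n$,
$$P_n\ge\big(1-(1-1/s)^{n-t}\big)W_s+(1-1/s)^{n-t}P_t.$$
Take $t=\lfloor(1-\eta)n\rfloor$ and $s=\lfloor xn\rfloor$, for fixed $\eta\in(0,1)$ and $x>0$. By Lemma 2,
$$\beta\ge(1-e^{-\eta/x})x^\gamma+e^{-\eta/x}(1-\eta)^\gamma\beta.$$
Subtract $\beta$, divide by $\eta$, and let $\eta\to0$. This gives $\beta\ge x^\gamma/(1+\gamma x)$. The choice $x=1/(1-\gamma)$ yields $\beta\ge(1-\gamma)^{1-\gamma}$. ∎

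### B.3 Proof of Theorem 2(b): Static Prices

Fix $\lambda>0$ and let $\kappa=(\alpha-1)/\lambda$. By Lemma 3 and Kakutani's theorem on the box $[0,\kappa n\mathbf E\|v\|]^m$, there is a price vector $p\in\kappa n\,\mathcal S(p)$. Writing $P=p([m])$, we have
$$U(p)=\frac{P}{\kappa n},\qquad\qquad h(p,A)\ge\frac{p(A)}{\kappa n}\quad\text{for all }A.\tag{10}$$
Apply (8) with $s=\lfloor n/\lambda\rfloor$. It gives $W_s\le P(1+1/(\alpha-1))=P/(1-\gamma)$. By Lemma 2,
$$P\ge\big((1-\gamma)\lambda^{-\gamma}-o(1)\big)W_n.\tag{11}$$

Let $Q_t$ and $H_t$ be the expected revenue and total utility of the first $t$ buyers under the prices $p$. Closing the sale after buyer $t$ gives a mechanism for $n$ buyers without subsidies. Hence Theorem 1(a) implies
$$Q_t=(\alpha-1)H_t+o(W_n),\qquad\text{uniformly in }t\le n.$$

The set available to buyer $i$ is independent of her valuation, and its expected price is $P-Q_{i-1}$. By (10), her expected utility is at least $(P-Q_{i-1})/(\kappa n)$. Since $Q_t$ is non-decreasing, for $t'<t$ we obtain
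$$Q_t-Q_{t'}\ge\lambda\,\frac{t-t'}{n}\,(P-Q_t)-o(W_n).$$
Equivalently,
$$P-Q_t\le\frac{P-Q_{t'}}{1+\lambda(t-t')/n}+o(W_n).$$

Fix an integer $B$, and apply this inequality to $B$ consecutive blocks of $n/B+O(1)$ buyers. We get
$$Q_n\ge\big(1-(1+\lambda/B)^{-B}-o(1)\big)P-o(W_n).$$
Combine this with (11), and let $n\to\infty$ and then $B\to\infty$. The result is
$$\liminf_n\frac{Q_n}{(1-\gamma)W_n}\ge\lambda^{-\gamma}(1-e^{-\lambda}).$$
Since $\mathrm{OPT}_n\sim(1-\gamma)W_n$, the best $\lambda$ gives the guarantee $\rho_s(\gamma)$. ∎

### B.4 Proof of Theorem 2(c): Subadditive Buyers

Fix $q\in(0,1)$. Let $p^*$ attain $\Lambda(n/q^2)$, and post the prices $p=qp^*$. Inequality (12) below is a dual form of the key inequality of [14].

For $Z\subseteq[m]$, let $\tilde p$ agree with $p^*$ on $Z$ and with $p$ on $Z^c$. Splitting each bundle into its parts in $Z$ and $Z^c$, subadditivity gives $U(\tilde p)\le U(p^*)+h(p,Z^c)$. Therefore
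$$\begin{aligned}q\Lambda(n/q)&\le q\tilde p([m])+nU(\tilde p)\\&\le p(Z)+nh(p,Z^c)+q^2p^*([m])+nU(p^*).\end{aligned}$$
The last two terms sum to $q^2\Lambda(n/q^2)$. So, for every $Z$,
$$p(Z)+nh(p,Z^c)\ge q\Lambda(n/q)-q^2\Lambda(n/q^2).\tag{12}$$

Now let $Z$ be the random set of all sold items. The set $A_i$ available to buyer $i$ is independent of her valuation and contains $Z^c$. Her expected utility is thus $\mathbf Eh(p,A_i)\ge\mathbf Eh(p,Z^c)$. The expected revenue is $\mathbf Ep(Z)$. So the welfare is at least the right side of (12).

By Lemma 2, that side is $(q^{1-\gamma}-q^{2(1-\gamma)}+o(1))\Lambda(n)$. Choose $q^{1-\gamma}=1/2$ and use $\Lambda(n)\ge W_n$. ∎

## Appendix C. Tightness: Proof of Theorem 3

Fix integers $N\ge k\ge1$ and put $\delta=\sqrt{k/N}$. An item $\omega$ specifies one element $\omega_\sigma\in\sigma$ for every $k$-element subset $\sigma$ of $[N]$. Let $\Omega$ be the set of all items, and let $\mu$ be the uniform probability measure on $\Omega$. Under $\mu$, the coordinates $\omega_\sigma$ are independent.

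For $\ell\in\sigma$, let $C_{\sigma,\ell}=\{\omega:\omega_\sigma=\ell\}$. For each $\sigma$, these $k$ sets partition $\Omega$ into parts of measure $1/k$. Define the XOS valuations
$$\theta_\ell(S)=\max_{\sigma\ni\ell}\mu(S\cap C_{\sigma,\ell}).$$
A buyer has valuation $R\theta_L$, where $R$ is Pareto with parameter $\alpha$, and the label $L$ is independent of $R$ and uniform on $[N]$. This distribution has extreme type Fréchet with parameter $\alpha$. Throughout, $b=(n/k)^\gamma$.

The next lemma says that a new buyer gains little from her freedom to choose $\sigma$.

**Lemma 5.** *For every $f:\Omega\to[0,B]$,*
$$\mathbf E\max_{\sigma\ni L}\int_{C_{\sigma,L}}f\,d\mu\le\frac1k\Big(\int f\,d\mu+\delta B\Big).$$

*Proof.* Let $d_{\sigma,\ell}=\int_{C_{\sigma,\ell}}f\,d\mu-\frac1k\int f\,d\mu$. The functions $f_\sigma=\mathbf E_\mu[f\mid\omega_\sigma]-\mathbf E_\mu f$ are the projections of $f$ onto mutually orthogonal subspaces of $L^2(\mu)$. Hence $\sum_\sigma\|f_\sigma\|_2^2\le B^2$.

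Also $\|f_\sigma\|_2^2=k\sum_{\ell\in\sigma}d_{\sigma,\ell}^2$. It follows that
$$\mathbf E\max_{\sigma\ni L}d_{\sigma,L}^2\le\frac1N\sum_\sigma\sum_{\ell\in\sigma}d^2_{\sigma,\ell}\le\frac{B^2}{kN}=\Big(\frac{\delta B}{k}\Big)^2.$$
Jensen's inequality completes the proof. ∎

*Proof of Theorem 3.* Fix a small $\eta>0$.

**The offline optimum.** The $k$ buyers with the largest $R$ have distinct labels with probability at least $1-k^2/N$, independently of the values of $R$. In that event, let $\sigma$ be their set of labels, and give $C_{\sigma,\ell}$ to the buyer with label $\ell$. Each of them obtains $R/k$.

The $j$-th largest of $n$ Pareto variables has mean $(1+o(1))n^\gamma\Gamma(j-\gamma)/\Gamma(j)$. As $k\to\infty$, we have $\sum_{j\le k}\Gamma(j-\gamma)/\Gamma(j)\sim k^{1-\gamma}/(1-\gamma)$. So we may choose $k$, and then $N$, such that $\delta\le\eta^\alpha$ and, for all large $n$,
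$$(1-\gamma)W_n\ge(1-\eta)b.\tag{13}$$

**Online policies.** Define $G_0=0$ and $G_{t+1}=G_t+\frac1k\mathbf E(R-G_t)_+$. Let $V_t(A)$ be the optimal online welfare with $t$ buyers and available set $A$. We claim that $V_t(A)\le(\mu(A)+\delta)G_t$.

This is clear for $t=0$. For $S\subseteq A$ we have $\theta_L(S)\le\mu(S)$, and hence $R\theta_L(S)-G_t\mu(S)\le(R-G_t)_+\theta_L(A)$. By induction and Lemma 5 with $f=\mathbf 1_A$,
$$\begin{aligned}V_{t+1}(A)&=\mathbf E\max_{S\subseteq A}\big(R\theta_L(S)+V_t(A\setminus S)\big)\\&\le(\mu(A)+\delta)G_t+\mathbf E(R-G_t)_+\cdot\mathbf E\theta_L(A)\\&\le(\mu(A)+\delta)G_{t+1}.\end{aligned}$$

The sequence $G_t$ tends to infinity. Once $G_t\ge1$, its increment is $G_t^{1-\alpha}/(k(\alpha-1))$. Thus $G_{t+1}^\alpha-G_t^\alpha\to1/(k(1-\gamma))$, which gives $G_n\sim(1-\gamma)^{-\gamma}b$. By (13),
$$\limsup_n\frac{V_n}{W_n}\le\frac{1+\delta}{1-\eta}\,(1-\gamma)^{1-\gamma}.$$
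For small $\eta$ this proves the welfare bound in (a). Theorem 1(a) then gives the revenue bound.

**Static prices.** Write the price of item $\omega$ as $p(\omega)/|\Omega|$. Take $n$ so large that $\eta b\ge1$, and let $\Omega'=\{\omega:p(\omega)\ge\eta b\}$. The items outside $\Omega'$ bring revenue at most $\eta b$.

For $\omega\in\Omega'$, put $q(\omega)=p(\omega)^{-\alpha}/k$ and $g_t=p\,(1-(1-q)^t)$. Then $0\le g_t\le p$ and $g_{t+1}=g_t+q(p-g_t)$. Let $\Phi_t(A)$ be the expected revenue from items in $\Omega'$ with $t$ buyers and available set $A$, maximized over tie-breaking rules. We claim that
$$\Phi_t(A)\le\int_{A\cap\Omega'}g_t\,d\mu+\frac{t\delta}k\,\mathbf E[R;R\ge\eta b].\tag{14}$$

This is clear for $t=0$. Suppose that it holds for $t$, and that the first of $t+1$ buyers buys $S$. Let $\sigma$ attain $\theta_L(S)$. Every $\omega\in S\cap\Omega'$ lies in $C_{\sigma,L}$ and has $p(\omega)\le R$, since otherwise dropping it would increase her utility. Therefore
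$$\int_{S\cap\Omega'}(p-g_t)\,d\mu\le\max_{\sigma\ni L}\int_{C_{\sigma,L}}f_R\,d\mu,\qquad\text{where } f_R=(p-g_t)\,\mathbf 1_{A\cap\Omega'}\,\mathbf 1_{p\le R}.$$
We have $0\le f_R\le R\,\mathbf 1_{R\ge\eta b}$. Applying Lemma 5 conditionally on $R$, the expectation of the right side is at most
$$\int_{A\cap\Omega'}q(p-g_t)\,d\mu+\frac\delta k\,\mathbf E[R;R\ge\eta b].$$
Adding the induction hypothesis, applied to $A\setminus S$, proves (14) for $t+1$.

It remains to evaluate (14) at $t=n$. Since $n/k=b^\alpha$, its last term equals $\delta\eta^{1-\alpha}b/(1-\gamma)$, which is at most $\eta b/(1-\gamma)$. For $\omega\in\Omega'$, let $\lambda=nq(\omega)=(b/p(\omega))^\alpha\le\eta^{-\alpha}$. Then, uniformly in $\omega$ and in the prices,
$$g_n(\omega)=b\lambda^{-\gamma}\big(1-(1-\lambda/n)^n\big)\le b\lambda^{-\gamma}\big(1-e^{-\lambda}+\lambda^2/n\big)\le(\rho_s(\gamma)+o(1))b.$$
The total revenue is thus at most $(\rho_s(\gamma)+\eta+\eta/(1-\gamma)+o(1))b$. For small $\eta$, inequality (13) and Theorem 1(a) give both bounds in (b). ∎

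## Appendix D. Competition Complexity Guarantees: Proofs of Theorems 4 and 5

*Proof of Theorem 4.* By Theorem 1(a) and Lemma 2, $\mathrm{VCG}_{\lfloor cn\rfloor}/\mathrm{OPT}_n\to c^\gamma>1$. This proves (a).

For (b), fix a mechanism, a buyer $i$ and a taste $\theta$, and let $g(r)=u_i(r\theta)$. This function is convex and Lipschitz. By (4), $z_i(r\theta)=rg'(r)$ for almost every $r\ge1$. Integration by parts gives
$$\mathbf E[Rg'(R)]=\int_1^\infty\alpha r^{-\alpha}g'(r)\,dr=\alpha\,\mathbf Eg(R)-\alpha g(1).$$
Averaging over $\theta$ and summing over the buyers yields the exact identity
$$\mathrm{Rev}=(1-\gamma)\mathrm{Wel}-\sum_i\mathbf Eu_i(\theta).\tag{15}$$
In particular, $\mathrm{OPT}_n\le(1-\gamma)W_n$.

For VCG, $u_i(\theta)$ is the expected marginal contribution of a buyer with valuation $\theta$. Let $B$ bound $\|\theta\|$. Her contribution is at most $B$, and it can be positive only if she receives a bundle $S$ with $\theta(S)>0$. Even then it is zero if at least $m$ other buyers have $v(S)\ge B$, because one of them is a loser and can replace her.

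For each $S$ with $\mathbf P(\theta(S)>0)>0$, we have $\mathbf P(v(S)\ge B)>0$. So the probability that fewer than $m$ other buyers have $v(S)\ge B$ is $e^{-\Omega(n)}$. A union bound over $S$, together with (15), gives
$$\mathrm{VCG}_n\ge(1-\gamma)W_n-e^{-\Omega(n)}.$$

With $n+1$ buyers, the total utility in VCG is $(n+1)(W_{n+1}-W_n)$. By (15), it is at least $\gamma W_{n+1}\ge\gamma W_1$. Hence
$$\mathrm{VCG}_{n+1}-\mathrm{OPT}_n\ge(1-\gamma)(W_{n+1}-W_n)-e^{-\Omega(n)}\ge\frac{\gamma(1-\gamma)W_1}{n+1}-e^{-\Omega(n)}.$$
The right side is positive for all large $n$. ∎

*Proof of Theorem 5.* (a) By Theorem 2(a) and Lemma 2, dynamic prices with $\lfloor cn\rfloor$ buyers obtain a fraction $c^\gamma\rho_d(\gamma)-o(1)$ of both $W_n$ and $\mathrm{OPT}_n$. This exceeds $1$ for large $n$ when $c>\rho_d(\gamma)^{-1/\gamma}=(1-\gamma)^{1-1/\gamma}$.

Conversely, take the distribution of Theorem 3. For large $n$, the inequality $V_N\ge W_n$ forces $N$ to be large, and so $W_N\ge W_n/(\rho_d(\gamma)+\varepsilon)$. By Lemma 2, $\mathcal C(D)\ge(\rho_d(\gamma)+\varepsilon)^{-1/\gamma}$. Now let $\varepsilon\to0$.

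(b) We use the prices of Lemma 4, which needs no tail condition. Fix $c>e$, and suppose for a contradiction that $P_{\lfloor cs\rfloor}<W_s$ for all large $s$. Let $P(t)$ be the piecewise linear interpolation of the non-decreasing sequence $P_t$. By (9), $W_s\le P(t)+sP'(t)$ for every non-integer $t>0$.

Fix $\beta\in(e/c,1)$ and take $s=\lceil(et+1)/c\rceil$. Then $\lfloor cs\rfloor\ge et$, and $s\le\beta t$ for large $t$. So there is $t_0$ such that
$$P(et)-P(t)\le\beta tP'(t)\qquad\text{for all non-integer }t\ge t_0.$$
Divide by $t$ and integrate over $[t_0,T]$. The left side becomes
$$\int_T^{eT}\frac{P(t)}t\,dt-\int_{t_0}^{et_0}\frac{P(t)}t\,dt\ \ge\ P(T)-P(et_0),$$
and the right side is at most $\beta P(T)$. Thus $P(T)\le P(et_0)/(1-\beta)$ for every $T\ge t_0$.

Since $P$ is bounded, $P_{t+1}-P_t\to0$, and (9) shows that $W_s$ is bounded. This is impossible when $\|v\|$ is unbounded. Hence $V_{\lfloor cs\rfloor}\ge P_{\lfloor cs\rfloor}\ge W_s$ for infinitely many $s$. As $c>e$ was arbitrary, $\mathcal C(D)\le e$.

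Finally, $(1-\gamma)^{1-1/\gamma}\to e$ as $\gamma\to0$. By part (a), the constant $e$ cannot be lowered. ∎
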